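\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Optimal energy gap of cat states in two-mode dipolar bosonic junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how large the energy gap can be above a Schr\"odinger-cat ground state of $N$ bosons in two modes, at given normalized Fisher information $F$. We allow arbitrary one- and two-body couplings and measure energy in units of the interaction strength. We prove that, as $N\to\infty$ and $F\to1$ at any relative rate, the gap is at most $\exp\{-(1-o(1))\frac N4\ln[1+\frac{4}{N(1-F)}]\}$. For even $N$, a dipolar junction with pair tunneling attains this exponent. At any fixed $F<1$ such a junction has a gap that stays finite as $N\to\infty$, whereas without pair tunneling the gap of a cat is exponentially small in $N$. The visibility and entanglement entropy of the optimal states are also determined.
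\end{abstract}

\section{Introduction}

A Bose gas in a double-well trap is the atomic counterpart of a Josephson junction \cite{smerzi,milburn}. Sufficient attraction turns its ground state into a Schr\"odinger cat \cite{cirac}, a change that can be followed through the Fisher information $F$, the coherence visibility $\alpha$ and the entanglement entropy $S$ \cite{cats}. Two obstacles stand in the way of such a state. An attractive cloud may collapse, and the first excited level is extremely close to the ground level \cite{huang}.

Mazzarella and Dell'Anna \cite{md} showed that dipolar bosons avoid the first obstacle: a large inter-well repulsion drives $F$ to its maximal value $1$ even for repulsive on-site interaction. They also suggested that dipolar forces might enlarge the gap. Vianello, Mazzarella and Salasnich \cite{vms} recently added dipolar pair tunneling to the model. They found that the transition to the cat phase can become first order, but inside that phase, at fixed mean-field parameters, the gap is still exponentially small in $N$.

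For given couplings and large $N$, the gap follows from the semiclassical theory of spin tunneling \cite{enz,hemmen,villain,garg}. For general Hamiltonians, Daki\'c and Radonji\'c \cite{dakic} bounded the gap above a superposition of two well-distinguishable states and showed that it vanishes for a large class of them. Gapped ground states with $F$ of order one nevertheless exist \cite{frowis,andre}. The standard two-mode example is the twin Fock state, which has $F\simeq1/2$ after a beam splitter. Strongly correlated gases occupying many modes offer another route \cite{hallwood}. To our knowledge, the largest gap compatible with a given $F$ close to $1$ has not been determined.

Here we find its exponent over all two-mode Hamiltonians with one- and two-body terms. We first prove an upper bound that is uniform in the couplings. We then show that a dipolar junction attains it in a narrow window next to the first-order line of Ref.~\cite{vms}. The suggestion of Ref.~\cite{md} turns out to fail for density-density interactions alone, and to hold in the strongest possible sense once pair tunneling is included.

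\section{The model Hamiltonian}

The two-site extended Bose-Hubbard Hamiltonian with pair tunneling reads \cite{vms}
\begin{equation}\label{ebh}
H=-J(a_L^\dagger a_R+{\rm h.c.})+\frac{U_0}{2}\sum_{k=L,R}n_k(n_k-1)+U_1n_Ln_R+P(a_L^{\dagger2}a_R^2+{\rm h.c.}).
\end{equation}
The hopping $J$ includes its density-induced part. The model of Ref.~\cite{md} is the case $P=0$.

At fixed $N$, the operators $J_x+iJ_y=a_L^\dagger a_R$ and $J_z=(n_L-n_R)/2$ form a spin $j=N/2$. Up to a constant, every number-conserving two-mode Hamiltonian with one- and two-body terms is
\begin{equation}\label{gen}
H=\sum_{i,k}Q_{ik}J_iJ_k+\mathbf h\cdot\mathbf J ,
\end{equation}
with $Q$ real and symmetric. We define the interaction strength $\chi$ as the difference between the largest and smallest eigenvalues of $Q$. The field $\mathbf h$ is unrestricted. In particular, Eq.~(\ref{ebh}) becomes
\begin{equation}\label{spin}
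H=-2JJ_x+(U_1-U_0+2P)J_x^2+(U_1-U_0-2P)J_y^2 .
\end{equation}

Let $\psi$ be the ground state, with components $\psi_m$ in the eigenbasis of $J_z$, and let $\Delta=E_1-E_0$ be the gap. As in Ref.~\cite{md},
\[
F=\frac{\Var J_z}{j^2},\qquad \alpha=\frac{2}{N}|\la a_L^\dagger a_R\ra|,\qquad S=-\sum_m|\psi_m|^2\log_2|\psi_m|^2 .
\]

\section{Analysis}

We look for ground states with $F\ge1-\delta$, where $\delta>0$, and set
\begin{equation}\label{defs}
n=\frac{N\delta}{4},\qquad \eta=\sqrt{\delta+\frac1N},\qquad \cA=\frac N4\ln\Big(1+\frac1n\Big),\qquad \mu_*=\frac{\cA}{N}.
\end{equation}
Roughly, $n$ is the number of atoms allowed in the minority well. We shall use $\delta j=2n$, $\delta j^2=Nn$ and $1/(4\eta^2)\le\cA\le1/\delta$. The letters $C,c$ denote positive absolute constants that may change from line to line.

\medskip\noindent\textbf{Theorem.} \emph{There is an absolute constant $\eta_0>0$ such that the following holds for $\eta\le\eta_0$.}

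\emph{(i) If a Hamiltonian (\ref{gen}) has a ground state with $F\ge1-\delta$, then}
\begin{equation}\label{upper}
\Delta\le\chi\,e^{-(1-C\eta^{2/3})\cA}.
\end{equation}
\emph{For the Hamiltonian (\ref{ebh}) with $P=0$, moreover, $\Delta\le\chi\,(C\delta)^{N/3}$.}

\emph{(ii) Let $N$ be even, $J=0$, $P>0$, and $U_0$ arbitrary. For a suitable $U_1$, the ground state of (\ref{ebh}) is unique and}
\begin{equation}\label{lower}
F\ge1-\delta,\qquad \Delta\ge\chi\,e^{-(1+C\eta^2)\cA},\qquad \alpha=0,\qquad |S-\log_2(1+n)|\le C .
\end{equation}

\emph{(iii) For fixed $\delta$ and all sufficiently large $N$, even or odd, the Hamiltonian (\ref{ebh}) can be tuned so that $F\ge1-\delta$ and $\Delta\ge\chi\,e^{-1/\delta-C}$.}
\medskip

The idea behind (i) is that tunneling between the two branches of the cat is fast only if each branch is strongly squeezed, and squeezing lowers $F$. The proof has five steps, in which $\eta$ is assumed small.

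If $\chi=0$, either $\Delta=0$ or $\psi$ is a coherent state with $F\le1/N$. We may therefore set $\chi=1$. In the principal axes $\mathbf e_1,\mathbf e_2,\mathbf e_3$ of $Q$, up to a constant,
\begin{equation}\label{principal}
H=J_1^2+t^2J_2^2+\mathbf h\cdot\mathbf J,\qquad 0\le t\le1 .
\end{equation}
We write $J_z=\mathbf z\cdot\mathbf J$. No relation between the unit vector $\mathbf z$ and the axes is assumed.

\paragraph{Step 1: the two branches.}
The hypothesis on $F$ reads
\begin{equation}\label{hyp}
\la j^2-J_z^2\ra+\la J_z\ra^2\le\delta j^2 .
\end{equation}
The total variance of the spin is $j(j+1)-|\la\mathbf J\ra|^2\ge\Var J_z$, so $|\la\mathbf J\ra|\le\sqrt2\,\eta j$. Combining $E_0\ge-\sqrt2\,\eta j|\mathbf h|$ with $E_0\le j(j+1)-j|\mathbf h|$ gives $|\mathbf h|\le2j$. Thus $\|H\|\le4j^2$.

Along any quantization axis, $H$ changes $m$ by at most two. Let $g(m)$ be real, with Lipschitz constant $C/\ell$, and constant on $m\ge\ell$ and on $m\le-\ell$. The standard localization identity \cite{cycon} gives
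\begin{equation}\label{ims}
\la g\psi|H-E_0|g\psi\ra=-\frac12\sum_{m,m'}(g_m-g_{m'})^2\psi_m^*H_{mm'}\psi_{m'}\le\frac{Cj^2}{\ell^2}\,{\rm Prob}(|m|\le\ell+2).
\end{equation}
Take the axis $\mathbf z$ and $\ell=j/4$. Choose $g_+^2+g_-^2=1$, with $g_\pm=1$ for $\pm m\ge\ell$. By (\ref{hyp}), ${\rm Prob}(|m|\le j/2)\le4\delta/3$. Also $\la|J_z|\ra\ge(1-\delta)j$ and $|\la J_z\ra|\le\sqrt\delta\,j$, whence $\|g_\pm\psi\|^2\ge1/3$.

Call the normalized vectors $\phi_\pm=g_\pm\psi/\|g_\pm\psi\|$ the branches, and let $\mathbf s^\pm=\la\mathbf J\ra_\pm$ be their mean spins. Then
\begin{equation}\label{branch1}
\la H\ra_\pm\le E_0+C\delta,\qquad \la j^2-J_z^2\ra_\pm\le3\delta j^2 .
\end{equation}
For at least one branch, $\la j^2-J_z^2\ra_\pm\le Nn$. Since $j\pm m\ge3j/4$ on the support of $g_\pm$, we further have
\begin{equation}\label{branch2}
\la j\mp J_z\ra_\pm\le8n,\qquad |\mathbf s^\pm\mp j\mathbf z|^2\le8\delta j^2,\qquad \sum_i\Var_\pm J_i\le8\eta^2j^2 .
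\end{equation}
In particular $|\mathbf s^++\mathbf s^-|\le C\sqrt\delta\,j$.

\paragraph{Step 2: the cat lies close to the axis $\mathbf e_3$.}
One of the states $|J_3=\pm j\ra$ has energy at most $j$. Adding the energies of the two branches therefore gives
\[
\sum_\pm(s_1^\pm)^2\le2j+C\delta+|\mathbf h|\,|\mathbf s^++\mathbf s^-|\le C\eta j^2 .
\]
The part of $\mathbf s^\pm$ perpendicular to $\mathbf e_1$ thus has length at least $j/2$.

Write $H=K+V$ with $K=J_1^2+h_1J_1$, and let $h_\perp=(h_2^2+h_3^2)^{1/2}$. Rotations about $\mathbf e_1$ preserve $K$. By (\ref{branch1}), they cannot lower $\la V\ra_\pm$ by more than $C\delta$. We rotate the perpendicular part of $\mathbf s^\pm$ in two ways: first opposite to $(h_2,h_3)$, and then along whichever of $\pm\mathbf e_3$ makes the field term nonpositive. This yields
\[
\la V\ra_\pm\le t^2j^2-\tfrac12h_\perp j+C\delta,\qquad \la V\ra_\pm\le8t^2\eta^2j^2+C\delta .
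\]
On the other hand, $\sum_\pm\la V\ra_\pm\ge t^2\sum_\pm(s_2^\pm)^2-C\eta h_\perp j$. Hence
\begin{equation}\label{crude}
h_\perp j\le C(t^2j^2+\delta),\qquad t^2(s_2^\pm)^2\le C\eta t^2j^2+C\delta .
\end{equation}

Let $d$ be the point of $[-j,j]$ nearest to $-h_1/2$, and $K_{\min}$ the lowest eigenvalue of $K$. Then $K-K_{\min}\ge(J_1-d)^2-1/4$, while $\la K\ra_+\le K_{\min}+2\|V\|+C\delta$. By (\ref{crude}), $\Var_+J_1\le C(1+t^2j^2)$. The uncertainty relation and (\ref{branch2}) give instead $8\eta^2j^2\Var_+J_1\ge j^2/16$. We conclude that
\begin{equation}\label{tj}
tj\ge c/\eta\gg1 .
\end{equation}
Now (\ref{crude}) implies $(s_2^\pm)^2\le C\eta j^2$. With a suitable orientation of the axes, it follows that $\nu_\pm:=j\mp s_3^\pm\le C\eta j$.

\paragraph{Step 3: each branch is almost a squeezed vacuum.}
Since $t>0$, we can shift $H$ by a constant and write
\[
H=H'+h_3J_3,\qquad H'=(J_1-d_1)^2+t^2(J_2-d_2)^2 .
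\]
Let $\Theta$ be the antiunitary operator that fixes $J_1,J_2$ and reverses $J_3$. The states $\Theta\phi_\pm$ have energy at least $E_0$, so $2h_3s_3^\pm\le C\delta$ for both signs. Thus $|h_3|j\le C\delta$. The lowest eigenvalue $E'$ of $H'$ then obeys $|E'-E_0|\le C\delta$, and $\la H'\ra_\pm\le E'+C\delta$. Note also that $\delta\le2tn$ by (\ref{tj}).

We use a displaced version of the supersymmetric factorization of Ref.~\cite{unanyan}:
\[
B=J_1-d_1+it(J_2-d_2),\qquad B^\dagger B=H'-tJ_3,\qquad BB^\dagger=H'+tJ_3 .
\]
The last two operators are exchanged by $\Theta$. Let $\lambda$ be their lowest eigenvalue. Any normalized eigenvector $u$ of $B^\dagger B$ for $\lambda$ satisfies
\[
E'-t\la J_3\ra_u\le\lambda\le\la B^\dagger B\ra_+\le E'+C\delta-ts_3^+ .
\]
Therefore $\la j-J_3\ra_u\le\nu':=\nu_++Cn\le j/2$.

If $\lambda>0$, put $v=Bu/\sqrt\lambda$. The same estimate applied to $\Theta v$ gives $\la j+J_3\ra_v\le\nu'$, and so
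\[
\la v|[B,J_3]|u\ra=\sqrt\lambda\,(\la J_3\ra_u-\la J_3\ra_v)\ge j\sqrt\lambda .
\]
The commutator has norm at most $2j$ and changes $J_3$ by one unit. The part of $u$ with $J_3\le1$ and the part of $v$ with $J_3>0$ both have norm at most $C\sqrt{\nu'/j}$. The left side is thus at most $Cj\sqrt{\nu'/j}$, so that $\lambda\le C\nu'/j\le Ct\nu'$.

Set $\nu=\nu_++\nu_-+n$. From $E'\le\lambda+tj$ we obtain
\[
\|B\phi_+\|^2+\|B^\dagger\phi_-\|^2\le2\lambda+C\delta+t(\nu_++\nu_-)\le Ct\nu .
\]
In particular $|s_i^\pm-d_i|^2\le C\nu/t$ for $i=1,2$. Because $|\mathbf s^++\mathbf s^-|^2\le C\delta j^2$, both $d_i^2$ and $(s_i^\pm)^2$ are at most $C(\delta j^2+\nu/t)$. Consequently
\[
\nu_\pm\le j-|\mathbf s^\pm|+\frac{(s_1^\pm)^2+(s_2^\pm)^2}{j}\le Cn+\frac{C\nu}{tj}.
\]
By (\ref{tj}) the last term can be absorbed, leaving $\nu\le Cn$. We have shown that
\begin{equation}\label{fine}
\begin{gathered}
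\nu_\pm\le Cn,\qquad d_1^2+d_2^2\le C\delta j^2,\qquad |\mathbf z-\mathbf e_3|^2\le C\delta,\\
\|B\phi_+\|^2+\|B^\dagger\phi_-\|^2\le Ctn,\qquad E_0+|h_3|j\le2tj .
\end{gathered}
\end{equation}

\paragraph{Step 4: the Fisher information limits the squeezing.}
Define $\mu_t\in(0,\infty]$ by $\tanh\mu_t=t$. We claim that
\begin{equation}\label{squeeze}
\mu_t\ge(1-C\eta)\mu_* .
\end{equation}
We may assume $\mu_t<\mu_*$. We work in the branch with $\la j^2-J_z^2\ra\le Nn$ and take it to be $\phi_+$. The other case is symmetric, with $B^\dagger$ in place of $B$.

Let $J_\pm=J_1\pm iJ_2$ and $W=\|(J_+-\la J_+\ra)\phi_+\|^2$. Then
\[
W=j^2-|\mathbf s^+|^2-\Var J_3+\nu_+\le\la j^2-J_z^2\ra+\Var J_z-\Var J_3+\nu_+ .
\]
By (\ref{branch2}) and (\ref{fine}), $\Var J_z\le\la(j-J_z)^2\ra\le CNn$ and $\Var(J_z-J_3)\le C\eta^2Nn$. Thus $\Var J_z-\Var J_3\le C\eta Nn$. Since $2s_3^+\ge(1-C\eta^2)N$, we get $W\le2s_3^+n'$ with $n'=(1+C\eta)n$.

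Up to a constant, $B=\frac{1+t}{2}(J_++e^{-2\mu_t}J_-)$. Also $\|(J_--\la J_-\ra)\phi_+\|^2=W+2s_3^+$. The triangle inequality gives
\[
e^{-2\mu_t}\sqrt{W+2s_3^+}-\sqrt W\le2\|B\phi_+\|\le C\sqrt{tn}.
\]
The left side decreases with $W$, so we may replace $W$ by $2s_3^+n'$. This yields
\[
e^{-2\mu_t}\le\sqrt{\frac{n'}{1+n'}}\,\Big(1+C\sqrt{t/N}\Big).
\]
By concavity, $\ln(1+1/n')\ge(n/n')\ln(1+1/n)$. Furthermore $t<\mu_*$ implies $\sqrt{t/N}\le\mu_*/\sqrt{\cA}\le2\eta\mu_*$. Taking logarithms proves (\ref{squeeze}). As $\mu_*j=\cA/2$, it also improves (\ref{tj}) to $tj\ge c/\eta^2$.

\paragraph{Step 5: tunneling.}
Let $0<\theta\le1/2$ and $\mu>0$ satisfy
\begin{equation}\label{cond}
\mu\le(1-\theta)\mu_t,\qquad \eta^2+\delta\cosh^2\mu\le3\theta^3 .
\end{equation}
These conditions imply $t^2\cosh^2\mu-\sinh^2\mu\ge\theta t^2$ and $\theta j\ge1$.

We apply the exponential-weight method of Combes and Thomas \cite{ct} in the eigenbasis of $J_3$. Let $f(m)=-\mu|m-m_0|$, where $m_0\in\{0,1/2\}$ is an eigenvalue of $J_3$, and put $\varphi=e^f\psi$. Since $f$ changes by $\pm\mu$ at every step,
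\[
e^f(J_i-d_i)e^{-f}=J_i\cosh\mu-d_i+X_i\qquad(i=1,2),
\]
with $X_i$ anti-Hermitian. The parallelogram identity, applied to each component, gives
\[
\|X_1\varphi\|^2+\|X_2\varphi\|^2=\sinh^2\mu\,\big(\|J_1\varphi\|^2+\|J_2\varphi\|^2\big).
\]
Take the real part of $\la\varphi|e^f(H-E_0)e^{-f}|\varphi\ra=0$, and use $t\le1$ and (\ref{fine}). For normalized expectation values in $\varphi$ we find
\[
\big\la(J_1\cosh\mu-d_1)^2+t^2(J_2\cosh\mu-d_2)^2-\sinh^2\mu\,(J_1^2+J_2^2)\big\ra_\varphi\le2tj .
\]
The terms with index 1 equal $(J_1-d_1\cosh\mu)^2-d_1^2\sinh^2\mu$. Those with index 2 are at least $\theta t^2J_2^2-2t^2d_2\cosh\mu\,J_2$. Using $\sinh\mu\le t\cosh\mu$, each group is bounded below by $\frac12\theta t^2J_i^2-2t^2d_i^2\cosh^2\mu/\theta$. Hence
\[
\la j^2-J_3^2\ra_\varphi\le\frac{4j}{\theta t}+\frac{C\delta j^2\cosh^2\mu}{\theta^2}\le C\theta j^2 .
\]
At least half of the weight of $\varphi$ therefore lies where $|m|\ge(1-C\theta)j$. It follows that $\|\varphi\|^2\le2e^{-2\mu j(1-C\theta)}$. After enlarging $C$, the same bound holds for ${\rm Prob}(|m|\le\theta j+2)$ in the state $\psi$.

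Now let $g(m)=m/(\theta j)$ for $|m|\le\theta j$, and $g(m)={\rm sgn}\,m$ elsewhere. By (\ref{hyp}) and (\ref{fine}), $\Var J_3\ge(1-C\eta)j^2$ in $\psi$. Since $(g-m/j)^2\le1-m^2/j^2$, we have $\Var g\ge1/2$. The variational principle and (\ref{ims}) give
\begin{equation}\label{master}
\Delta\le\frac{\la g\psi|H-E_0|g\psi\ra}{\Var g}\le C\theta^{-2}e^{-2\mu j(1-C\theta)} .
\end{equation}

Choose $\theta=\eta^{2/3}$ and $\mu=(1-\theta)(1-C\eta)\mu_*$. The conditions (\ref{cond}) hold by (\ref{squeeze}) and because $\delta\cosh^2\mu\le\delta\sqrt{1+1/n}\le2\eta^2$. The prefactor in (\ref{master}) is at most $e^{\theta\cA}$, since $\theta\cA\ge1/(4\theta^2)$. This proves (\ref{upper}).

For $P=0$, Eq.~(\ref{spin}) has $t=0$ or $t=1$, and (\ref{tj}) excludes $t=0$. Thus $\mu_t=\infty$. We may then take $\theta$ to be a small absolute constant and $\cosh^2\mu=\theta^3/\delta$. Eq.~(\ref{master}) becomes $\Delta\le(C\delta)^{N/3}$, which completes (i).

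\paragraph{The optimal junction.}
We turn to (ii), so $j$ is an integer and $J=0$. Given $0<t<1$, choose
\begin{equation}\label{tune}
U_1=U_0+2P\,\frac{1+t^2}{1-t^2}.
\end{equation}
Then $\chi=U_1-U_0+2P$. A quarter turn about $z$ affects none of $\Delta,F,\alpha,S$, and it brings $H/\chi$ to
\[
H_t=J_y^2+t^2J_x^2 .
\]
This operator preserves the sublattice $\Lambda=\{j,j-2,\dots,-j\}$ and its complement $\Lambda'$. Its off-diagonal elements are $H_{m,m+2}=-\frac14(1-t^2)\ell_m\ell_{m+1}<0$, where $\ell_m^2=(j-m)(j+m+1)$.

The normalized solution of $J_yw=0$ is supported on $\Lambda$ and obeys $\ell_{m+1}w_{m+2}=\ell_mw_m$. It is positive and even, with
\begin{equation}\label{w}
w_{j-2k}^2=b_kb_{j-k},\qquad b_k=4^{-k}\binom{2k}{k},\qquad \frac1{2\sqrt{k+1}}\le b_k\le\frac1{\sqrt{k+1}} .
\end{equation}
The vector $w'=J_xw$ is positive on $\Lambda'$. The commutation rules give $J_yw'=-iJ_zw$, $J_y^2w'=w'$ and $J_xJ_zw=J_zw'$. For $\tanh\mu=t$ they also give
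\[
e^{\mp\mu J_z}H_te^{\pm\mu J_z}=(1+t^2)J_y^2\pm t(2iJ_xJ_y+J_z).
\]
The states $e^{\pm\mu J_z}w$ are those of Ref.~\cite{unanyan}. Combining the two signs, we obtain
\begin{equation}\label{local}
\begin{aligned}
H_t\cosh(\mu J_z)w&=tJ_z\tanh(\mu J_z)\,\cosh(\mu J_z)w,\\
H_t\cosh(\mu J_z)w'&=[1+t^2+3tJ_z\tanh(\mu J_z)]\cosh(\mu J_z)w' .
\end{aligned}
\end{equation}

We now fix $t=\tanh\mu$ by
\[
\mu_1=(1+\eta^2)\mu_*,\qquad t_1=\tanh\mu_1,\qquad \beta=\frac{4t_1}{j},\qquad 1-t^2=(1-\beta)(1-t_1^2).
\]
With this choice
\[
H_t=(1-\beta)H_{t_1}+\beta\,[j(j+1)-J_z^2].
\]
We have $t_1(\mu-\mu_1)\le\ln(\cosh\mu/\cosh\mu_1)\le\beta$, so $0\le\mu-\mu_1\le4/j$. Since $t_1j\ge c/\eta^2$, this gives $t\le1.1\,t_1$ and $\mu\le2\mu_*$.

Let $\psi$ be the lowest eigenvector of $H_t$ on $\Lambda$, with energy $E_0$. It is positive and even by the Perron-Frobenius theorem, and $E_0\le tj$ by (\ref{local}).

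On $\Lambda'$ consider the positive vector $\cosh(\mu_1J_z)w'$. Its local energy, meaning the componentwise ratio of $H_t$ applied to it and the vector itself, is at least
\[
3(1-\beta)t_1m\tanh(\mu_1m)+\beta(j^2-m^2)\ge1.4\,t_1j .
\]
The second term suffices for $|m|\le j/2$ and the first for $|m|\ge j/2$. The lowest eigenvalue on $\Lambda'$ is an average of this local energy with positive weights, so it exceeds $E_0+1$. Thus $\psi$ is the unique ground state.

Next let $\Phi$ be positive and even on $\Lambda$, with local energy $\varepsilon(m)$. Summing the two eigenvalue equations gives
\[
|H_{m,m+2}|\,\Phi_m\Phi_{m+2}\Big(\frac{\psi_{m+2}}{\Phi_{m+2}}-\frac{\psi_m}{\Phi_m}\Big)=\sum_{m'>m}[E_0-\varepsilon(m')]\,\Phi_{m'}\psi_{m'} ,
\]
and the sum over all of $\Lambda$ vanishes. If $\varepsilon-E_0$ changes sign only once as $|m|$ grows, $\psi/\Phi$ is therefore monotone in $|m|$.

For $\Phi=\cosh(\mu J_z)w$, the local energy increases with $|m|$. For $\Phi_1=\cosh(\mu_1J_z)w$, it equals
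\[
(1-\beta)t_1m\tanh(\mu_1m)+\beta[j(j+1)-m^2].
\]
This is at least $3t_1j>E_0$ for $|m|\le j/2$. Beyond that point it decreases, since its slope in $|m|$ is at most $2t_1-2\beta|m|<0$. Hence
\begin{equation}\label{sandwich}
\frac{\psi_m}{w_m\cosh\mu m}\ \text{ is nonincreasing in }|m|,\qquad \frac{\psi_m}{w_m\cosh\mu_1m}\ \text{ is nondecreasing in }|m| .
\end{equation}
In particular $\psi_m/w_m$ is nondecreasing in $|m|$.

\paragraph{The gap.}
The ratio $\psi/\Phi$ is largest at the smallest $|m|$. There it is at least $1/\|\Phi\|\ge e^{-\mu j}$. By monotonicity, $\psi_m\ge e^{-\mu j}w_m$ on all of $\Lambda$.

Put $\gamma_m=|H_{m,m+2}|\psi_m\psi_{m+2}$. For $m=j-2k$ with $1\le k\le j$, Eq.~(\ref{w}) gives
\[
\gamma_m\ge\tfrac14(1-t^2)e^{-2\mu j}\ell_m^2w_m^2\ge c\,e^{-2\mu(j+1)}\sqrt{k(j-k+1)} .
\]
Thus $\sum_m\gamma_m^{-1}\le Ce^{2\mu(j+1)}$. For every real $g$ on $\Lambda$, the Cauchy-Schwarz inequality and the identity in (\ref{ims}) give
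\[
\Var g\le\Big(\sum_m|g_{m+2}-g_m|\Big)^2\le\Big(\sum_m\gamma_m^{-1}\Big)\la g\psi|H_t-E_0|g\psi\ra .
\]
Together with the bound on $\Lambda'$, this shows $\Delta\ge c\,e^{-2\mu(j+1)}\ge e^{-(1+C\eta^2)\cA}$.

The leading factor $e^{-2\mu j}=[(1-t)/(1+t)]^j$ is the known tunneling exponent at fixed $t$ \cite{enz,villain}. What we need here is that the bound remains valid for $t$ of order $1/N$.

\paragraph{Fisher information, visibility and entropy.}
By (\ref{sandwich}), the decreasing function $j^2-m^2$ of $|m|$ has a mean in $\psi$ no larger than its mean in $\Phi_1$.

Let $u=e^{\mu_1J_z}w$ and $Z=\|u\|^2$, and now write $J_\pm=J_x\pm iJ_y$. We have $J_+u=e^{-2\mu_1}J_-u$ and $\|J_-u\|^2\le\|J_+u\|^2+NZ$. Hence
\[
\la u|j^2-J_z^2|u\ra\le\|J_+u\|^2\le\frac{NZ}{e^{4\mu_1}-1}\le\frac{NnZ}{1+\eta^2}.
\]
Since $2\cosh^2x=\cosh2x+1$ and $\la J_z\ra=0$, it follows that
\[
1-F\le\frac{\delta}{1+\eta^2}+\frac1Z .
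\]
By (\ref{w}), $w_m^2\ge c/j$. Keeping only $m\ge j/2$, we get $Z\ge c\,e^{\cA/2}$. Bernoulli's inequality gives $e^{\cA/4}=(1+1/n)^{N/16}\ge1/(4\delta)$, and also $e^{\cA/4}\ge e^{1/(16\eta^2)}$. For small $\eta$ we thus have $1/Z\le\delta\eta^2/2$, so $F\ge1-\delta$.

The visibility vanishes because $a_L^\dagger a_R$ maps $\Lambda$ to $\Lambda'$.

For the entropy, write $|m|=j-2k$. The bound on $F$ gives $\la k\ra\le n$. The geometric distribution maximizes the entropy at given mean, so $S\le1+\log_2[e(1+n)]$. Conversely, (\ref{w}) and (\ref{sandwich}) imply
\[
c\,\psi_j^2\,\frac{e^{-4\mu k}}{\sqrt{k+1}}\le\psi_m^2\le\frac{C\psi_j^2}{\sqrt{k+1}} .
\]
We sum the lower bound over $k\le n$, where $4\mu k\le8\mu_*n\le2$. Normalization then forces $\psi_j^2\le C(1+n)^{-1/2}$. Treating $k\le n$ and $k>n$ separately, we find $\sum_m\psi_m^3\le C(1+n)^{-1/2}$. By Jensen's inequality,
\[
S\ge-2\log_2\sum_m\psi_m^3\ge\log_2(1+n)-C .
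\]
This completes (ii).

\paragraph{Fixed $F$ and large $N$.}
At fixed $\delta$, we have $\cA\to1/\delta$, and the product $tj$ chosen above tends to a finite limit $\kappa$. For odd $N$, take $t=\kappa/j$ in (\ref{tune}) and $J=\chi/2$. For both parities, Eq.~(\ref{spin}) is then, up to a constant,
\[
H/\chi=p^2+(tj)^2(J_y/j)^2,\qquad p=J_x-J/\chi ,
\]
where $p$ has integer eigenvalues.

Embed the eigenbasis of $p$ in the Fourier basis of $L^2$ on a circle with angle $\vartheta$. With suitable phases, the contractions $J_y/j$ and $J_z/j$ converge strongly to $\sin\vartheta$ and $\cos\vartheta$. Normalized vectors with bounded $\la p^2\ra$ form a precompact set. By the min-max principle, the two lowest eigenvalues and the ground state therefore converge to those of the Mathieu operator $p^2+\kappa^2\sin^2\vartheta$, familiar from spin tunneling \cite{enz}.

This limit does not depend on the parity of $N$. By (ii), it has $\Var\cos\vartheta\ge1-\delta$ and gap at least $e^{-1/\delta-C}$. Starting from $\delta-\delta^2$ instead of $\delta$ leaves room for the convergence errors and proves (iii).

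\paragraph{Consequences.}
Three regimes follow from the theorem. At fixed $F$ close to $1$, the optimal gap is $\chi\exp[-(1+O((1-F)^{1/3}))/(1-F)]$ for large $N$, with no decay in $N$. For even $N$, the threshold for a gap $\chi N^{-q}$ is $1-F\sim1/(q\ln N)$. If the number $n$ of minority atoms is fixed instead, the optimal gap for even $N$ is $\chi[n/(1+n)]^{N/4+o(N)}$.

At fixed $\delta$, the states in (ii) have $S=\log_2N-O(1)$. This is within a constant of the absolute maximum $\log_2(N+1)$, and it can be compared with the peak value $\frac12\log_2(2\pi eN)$ quoted in Ref.~\cite{md}.

These states also survive at an $N$-independent temperature. Since $H_t\ge J_y^2$, the levels obey $E_k\ge\chi k^2/4$, while $E_0\le\chi tj\le\chi/\delta$ and $\Delta\ge\chi e^{-2/\delta}$. The ground-state weight in the Gibbs state therefore tends to $1$ as $k_BT/\chi\to0$, uniformly in even $N$.

\section{Conclusions}

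We have determined the exponent of the largest gap above a two-mode cat state with prescribed Fisher information. No one- and two-body couplings do better than $\cA=\frac N4\ln[1+\frac4{N(1-F)}]$ to leading order. Dipolar pair tunneling attains this exponent, and the on-site interaction may be repulsive. At fixed $F$ close to $1$, it replaces the exponentially small gap of the density-density model by one that does not decay with $N$.

The result has some limits. For odd $N$ the upper bound holds in full, but we have shown attainability only at fixed $F$. The constants are not optimized, so the theorem gives no numerical prediction for a small junction. The gap is measured in units of $\chi$, and it decays as $1/N$ if $\chi$ is scaled as $1/N$. The required tuning is also fine: at fixed $F$, Eq.~(\ref{tune}) places $U_1-U_0$ within a relative distance of order $[N(1-F)]^{-2}$ of $2P$, and the hopping must be controlled as well.

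Natural next steps are to find the optimal prefactor and to learn how much additional modes or three-body forces can lower the exponent.

\end{document}
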